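# Multi-Particle Factorization in Multi-Loop Gauge Theory

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

The behavior of amplitudes near their poles is a standard constraint on loop calculations. For multi-particle poles in massless QCD it has been known only at one loop, where infrared divergences already prevent a simple product form. Here we derive, under the standard assumptions of soft-collinear factorization, a formula valid at every loop order, with full color and any number of legs. The factorization function is a Laplace integral of the inclusive jet function times a Wilson-line correlator. We evaluate it through two loops for quark and gluon poles, including the finite three-parton color correlations. Its evolution equation fixes all three-loop logarithms and shows that the pole is Sudakov suppressed.

## 1. Introduction

Two-loop amplitudes with six massless legs have recently come within reach, both in QCD and beyond the planar limit of $N=4$ super-Yang-Mills theory [1]. Six is the first multiplicity at which such amplitudes have multi-particle poles. Their behavior on these poles can be used to check a calculation or to fix an ansatz.

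Bern and Chalmers [2] proved that one-loop amplitudes behave universally in collinear and multi-particle channels. The collinear half of their result has been extended a long way. All-order proofs exist [3], the splitting amplitudes are known through three loops [4], and the breakdown of strict factorization in spacelike limits has been computed through two loops [5].

The multi-particle half has advanced less. In planar $N=4$ theory, Dixon and von Hippel extracted the factorization function through three loops from the six-point amplitude [6]. That limit has since been followed to seven loops [7], and Basso, Sever and Vieira proposed an all-loop form [8]. These results rely on special properties of that theory. To our knowledge, neither an all-order formula nor a two-loop factorization function has been given for QCD, or for general non-planar amplitudes.

In this paper we give both. Near a pole in $K^2$ the amplitude describes two hard scatterings separated by a long lightlike interval. Soft gluons can pass from the partons of one scattering to those of the other, and they generate the non-factorizing terms of ref. [2]. At a fixed length of the interval they decouple from everything else.

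The separation into hard, jet and soft factors is borrowed from threshold resummation [9]. Wilson lines with a finite lightlike segment were studied in refs. [10]. A forward, three-parton case of our correlator was computed at two loops by Becher, Bell and Marti [11], and at three loops by Liu and Stahlhofen [12]. Related amplitude-level formulas exist for unstable particles and for deeply virtual Compton scattering at threshold [13].

Our all-order derivation has the status customary for factorization theorems. It assumes that the leading long-distance behavior of wide-angle amplitudes comes from collinear and soft loop momenta, as described by soft-collinear effective theory (SCET) [14]. The same assumption underlies the all-order formula for infrared singularities [15], and we do not prove it here.

In section 2 we collect the known results that we use. Section 3 states our results and gives two examples which test them. The derivation is in section 4, and section 5 applies the formula to resummation. The two-loop integrals are evaluated in the appendices.

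## 2. Review of Previous Results

### 2.1 Infrared Singularities

All momenta are outgoing, $s_{bc}=2p_b\cdot p_c$, and $-s$ means $-s-i0$. Amplitudes are vectors in color space, on which the generators $\mathbf T_b$ act. We have $\sum_b\mathbf T_b=0$ and $\mathbf T_b^2=C_b$, and we write $\mathbf T_{ijk}=if^{ABC}\mathbf T_i^A\mathbf T_j^B\mathbf T_k^C$.

We work in $D=4-2\epsilon$ with the $\overline{\rm MS}$ coupling $a=\alpha_s/4\pi$. The bare coupling is $g^2=16\pi^2a_0(\mu^2e^{\gamma_E}/4\pi)^\epsilon$, where $a_0=a(1-\beta_0a/\epsilon+\cdots)$. A numerical subscript on an anomalous dimension denotes its loop order.

An amplitude may be written as $|M_n\rangle=\mathbf Z_n|H_n\rangle$. The remainder $|H_n\rangle$ is finite and obeys $d|H_n\rangle/d\ln\mu=\mathbf\Gamma_n|H_n\rangle$, with [15]

$$
\mathbf\Gamma_n=\sum_{b<c}\mathbf T_b\cdot\mathbf T_c\,\gamma\ln\frac{\mu^2}{-s_{bc}}+\sum_b\gamma^b+O(a^3), \tag{2.1}
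$$

$$
\ln\mathbf Z=a\Big(\frac{\Gamma_1'}{4\epsilon^2}+\frac{\mathbf\Gamma_1}{2\epsilon}\Big)+a^2\Big(-\frac{3\beta_0\Gamma_1'}{16\epsilon^3}+\frac{\Gamma_2'-4\beta_0\mathbf\Gamma_1}{16\epsilon^2}+\frac{\mathbf\Gamma_2}{4\epsilon}\Big)+\cdots. \tag{2.2}
$$

Here $\Gamma'=\partial\mathbf\Gamma/\partial\ln\mu$, $\gamma_1=4$ and $\gamma_2=4\big[(\frac{67}9-2\zeta_2)C_A-\frac{20}9T_Fn_f\big]$. The three-loop term of $\mathbf\Gamma_n$ is also known [16].

### 2.2 Jet Functions

Let $\Phi$ be the gauge-invariant collinear quark or gluon field of SCET, with Casimir $C_K$. The inclusive jet function is the spectral density of its propagator,

$$
\int d^Dy\,e^{iK\cdot y}\langle0|T\,\Phi(y)\bar\Phi(0)|0\rangle=iP\int_0^\infty\frac{ds\,J(s)}{K^2-s+i0}, \tag{2.3}
$$

where $P$ is the physical polarization sum times the color identity. The bare Laplace transform is $j_0(\nu)=\int ds\,e^{-\nu s}J(s)=Z_J\,j$. The factor $Z_J$ follows from eq. (2.2) with

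$$
\Gamma_J=2C_K\gamma\,\ell_J-2\gamma^J,\qquad \ell_J=\ln(\mu^2\nu e^{\gamma_E}),\qquad \gamma^J=\gamma^K-\tfrac12C_Kf. \tag{2.4}
$$

The eikonal anomalous dimension $f$ has $f_1=0$ and

$$
f_2=C_A\big(\tfrac{808}{27}-\tfrac{22}3\zeta_2-28\zeta_3\big)-T_Fn_f\big(\tfrac{224}{27}-\tfrac83\zeta_2\big).
$$

Through two loops [17],

$$
\begin{aligned}
\ln j={}&a\big[2C_K\ell_J^2-\gamma_1^J\ell_J+c_1\big]\\
&+a^2\big[\tfrac23\beta_0C_K\ell_J^3+\tfrac12(C_K\gamma_2-\beta_0\gamma_1^J)\ell_J^2+(\beta_0c_1-\gamma_2^J)\ell_J+c_2-\tfrac12c_1^2\big].
\end{aligned} \tag{2.5}
$$

For a quark, $\gamma_1^J=-3C_F$, $c_1=C_F(7-4\zeta_2)$ and

$$
\begin{aligned}
\gamma_2^J&=C_F^2\big(-\tfrac32+2\pi^2-24\zeta_3\big)+C_FC_A\big(-\tfrac{1769}{54}-\tfrac{11\pi^2}9+40\zeta_3\big)+C_FT_Fn_f\big(\tfrac{242}{27}+\tfrac{4\pi^2}9\big),\\
c_2&=C_F^2\big(\tfrac{205}8-\tfrac{97\pi^2}{12}+\tfrac{61\pi^4}{90}-6\zeta_3\big)+C_FC_A\big(\tfrac{53129}{648}-\tfrac{155\pi^2}{36}-\tfrac{37\pi^4}{180}-18\zeta_3\big)+C_FT_Fn_f\big(\tfrac{13\pi^2}9-\tfrac{4057}{162}\big).
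\end{aligned}
$$

For a gluon, $\gamma_1^J=-\beta_0$, $c_1=C_A(\frac{67}9-4\zeta_2)-\frac{20}9T_Fn_f$ and

$$
\begin{aligned}
\gamma_2^J&=C_A^2\big(-\tfrac{1096}{27}+\tfrac{11\pi^2}9+16\zeta_3\big)+C_AT_Fn_f\big(\tfrac{368}{27}-\tfrac{4\pi^2}9\big)+4C_FT_Fn_f,\\
c_2&=C_A^2\big(\tfrac{20215}{162}-\tfrac{362\pi^2}{27}-\tfrac{88}3\zeta_3+\tfrac{17\pi^4}{36}\big)+C_AT_Fn_f\big(-\tfrac{1520}{27}+\tfrac{134\pi^2}{27}-\tfrac{16}3\zeta_3\big)\\
&\quad+C_FT_Fn_f\big(16\zeta_3-\tfrac{55}3\big)+T_F^2n_f^2\big(\tfrac{400}{81}-\tfrac{8\pi^2}{27}\big).
\end{aligned}
$$

The three-loop terms are given in refs. [18].

## 3. Multi-particle Factorization

### 3.1 General Results

Divide the legs into sets $L$ and $R$, each with at least three partons, labeled so that $K=\sum_{k\in R}p_k$ has positive energy. We take $K^2\to0$ at otherwise generic kinematics, with all other invariants of order $Q^2$.

Let $|M_LM_R\rangle$ be the product of the two on-shell, all-loop amplitudes, summed over the color and polarization of the intermediate parton. We normalize it so that at tree level $|M_n\rangle\to|M_LM_R\rangle/(-K^2)$.

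Our main result is that at every loop order, up to relative corrections which vanish as a power of $K^2/Q^2$,

$$
\boxed{\;|M_n\rangle\longrightarrow\frac{\mathcal F}{-K^2}\,|M_LM_R\rangle,\qquad
\mathcal F=-K^2\int_0^\infty d\nu\;e^{\nu K^2}\,j_0(\nu)\,\mathbf S(\nu).\;} \tag{3.1}
$$

The color operator $\mathbf S$ is

$$
\mathbf S(\nu)=\Big\langle0\Big|\,T\prod_{i\in L}V_i(0)\prod_{k\in R}V_k(x)\,\Big|0\Big\rangle,\qquad x=-2i\nu K, \tag{3.2}
$$

where $K$ is taken to be null, and

$$
V_b(y)=Y_b[y;p_b]\,Y_b[y;K]^\dagger,\qquad
Y_b[y;v]={\rm P}\exp\Big(ig\int_0^\infty d\lambda\,v\cdot A^A(y+\lambda v)\,\mathbf T_b^A\Big).
$$

The factorization function $\mathcal F$ is thus independent of the helicities and of the hard dynamics. It depends on the external partons only through their colors and directions.

The $l$-loop terms of $j_0$ and $\mathbf S$ are proportional to $\nu^{l\epsilon}$ and $\nu^{2l\epsilon}$, respectively. The integral in eq. (3.1) therefore amounts to the replacement

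$$
\nu^{m\epsilon}\longrightarrow\Gamma(1+m\epsilon)\,(-K^2)^{-m\epsilon}. \tag{3.3}
$$

### 3.2 The Two-Loop Factorization Function

Set $s_{iK}=2p_i\cdot K$ for $i\in L$ and $s_{kK}=-2p_k\cdot K$ for $k\in R$. For any two legs define

$$
X_{bc}=\frac{-s_{bc}}{(-s_{bK})(-s_{cK})},\qquad \ell_{bc}=\ln\frac{\mu^2\nu^2e^{2\gamma_E}}{X_{bc}},
$$

with each invariant carrying its own phase. Through two loops we find

$$
\ln\mathbf S=-\sum_{i\in L,\,k\in R}\mathbf T_i\cdot\mathbf T_k\,W(\ell_{ik})+a^2\Big[\sum_{i<j\in L}\,\sum_{k\in R}\mathbf T_{ijk}\,\tau_{ijk}+(L\leftrightarrow R)\Big]. \tag{3.4}
$$

To give the dipole $W$ and the tripole $\tau$, we abbreviate $\hat\psi(z)=\psi(z)+\gamma_E$ and

$$
\mathcal G=\Gamma(1+2\epsilon)\Gamma(1-2\epsilon),\qquad r_1=e^{-\epsilon\gamma_E}\Gamma^2(1-\epsilon)\Gamma(1+\epsilon),\qquad r_2=e^{-2\epsilon\gamma_E}\Gamma^2(1-\epsilon)\,\mathcal G.
$$

The dipole is

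$$
W=-a_0\frac{2r_1}{\epsilon^2}e^{\epsilon\ell}+a_0^2e^{2\epsilon\ell}\Big[C_A\Big(\frac{\zeta_2}{\epsilon^2}+\frac{7\zeta_3}\epsilon+20\zeta_4\Big)-\frac{r_2\,b(\epsilon)}{2\epsilon^3}+O(\epsilon)\Big], \tag{3.5}
$$

where, for $n_f$ Dirac fermions and $n_s$ real scalars,

$$
b(\epsilon)=\frac{C_A(11-7\epsilon)-4T_Fn_f(1-\epsilon)-\frac12T_Sn_s}{(3-2\epsilon)(1-2\epsilon)}.
$$

The tripole is independent of the matter content. In terms of

$$
\bar\ell=\tfrac12(\ell_{ik}+\ell_{jk}),\qquad \delta=\tfrac12\ln\frac{X_{ik}}{X_{jk}},\qquad \rho=\ln\frac{X_{ij}}{\sqrt{X_{ik}X_{jk}}},
$$

it is

$$
\tau=-\frac{2r_2}{\epsilon^4}e^{2\epsilon\bar\ell}\sinh(2\epsilon\delta)\big[1-\epsilon\rho-\epsilon\hat\psi(1+2\epsilon)\big]-8\zeta_3\delta+\Omega(\delta,\rho)+O(\epsilon). \tag{3.6}
$$

The finite function is

$$
\Omega=8\int_0^\delta dm\;h\Big(e^\rho\,\frac{\cosh\delta-\cosh m}{2\sinh^2\delta}\Big)-16\int_0^\delta d\theta\;\theta(\delta-\theta)^2\coth\theta, \tag{3.7}
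$$

$$
h(w)={\rm Li}_3(-1/w)+\ln w\,{\rm Li}_2(-1/w)-\tfrac12(\ln^2w+\pi^2)\ln(1+1/w).
$$

Its continuation to physical momenta is described in appendix III.

The finite remainders obey eq. (3.1) with $M\to H$, $j_0\to j$ and $\mathbf S\to\mathbf S^{\rm fin}$. The operator $\mathbf S^{\rm fin}$ is given by eq. (3.4) with, in QCD,

$$
\begin{aligned}
W^{\rm fin}={}&-a(\ell^2+3\zeta_2)+a^2\Big[-\tfrac13\beta_0\ell^3-\tfrac14\gamma_2\ell^2-(\tfrac12f_2+3\zeta_2\beta_0)\ell\\
&+C_A\big(-\tfrac{1214}{81}-\tfrac{335}{18}\zeta_2+\tfrac{11}9\zeta_3+20\zeta_4\big)+T_Fn_f\big(\tfrac{328}{81}+\tfrac{50}9\zeta_2-\tfrac49\zeta_3\big)\Big],
\end{aligned} \tag{3.8}
$$

$$
\tau^{\rm fin}=-2\delta\bar\ell\,(\bar\ell^2+\delta^2+3\zeta_2)+4\delta\rho\,(\bar\ell^2+\tfrac13\delta^2+2\zeta_2)-24\zeta_3\delta+\Omega(\delta,\rho). \tag{3.9}
$$

To perform the $\nu$ integral, let $\Lambda=\ln(\mu^2/{-K^2})$ and put $\ell_J=\Lambda+z$, so that $\ell_{bc}=2\ell_J-\ln(\mu^2X_{bc})$. By eq. (3.3) the moments of $z$ are generated by $e^{\gamma_Et}\Gamma(1+t)$. One therefore expands $j\,\mathbf S^{\rm fin}$ in $a$ and replaces

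$$
z\to0,\qquad z^2\to\zeta_2,\qquad z^3\to-2\zeta_3,\qquad z^4\to\tfrac{27}2\zeta_4. \tag{3.10}
$$

Eqs. (2.5), (3.4) and (3.7)–(3.10) give the complete two-loop factorization function of massless QCD.

At leading color the correlator splits into independent fundamental lines, and those which stay on one side of the pole are scaleless. For a gluon pole between legs $i,\ldots,i+r-1$ and the rest, this leaves

$$
\mathbf S\to\exp\Big[\tfrac12N_c\big(W(\ell_{i-1,i})+W(\ell_{i+r-1,i+r})\big)\Big]. \tag{3.11}
$$

A quark pole carries a single color line and hence a single dipole.

### 3.3 Planar $N=4$ Example

In dimensional reduction this theory has $T_Fn_f=2C_A$ and $T_Sn_s=(6+2\epsilon)C_A$, so $b(\epsilon)=0$. For this comparison we take its jet function to be the maximal-weight part of the QCD one.

At one loop, in the normalization of ref. [2], eqs. (3.3) and (3.11) give

$$
\mathcal F_n=\frac4{\epsilon^2}\Big(\frac{\mu^2}{-K^2}\Big)^\epsilon-\frac{\mathcal G}{\epsilon^2}\sum_{\text{two dipoles}}\Big(\frac{\mu^2}{X\,(-K^2)^2}\Big)^\epsilon+O(\epsilon).
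$$

For $K^2=s_{234}$ at six points, $1/X$ is $(-s_{34})(-s_{56})/(-s_{12})$ or its image under $i\to i+3$. Expanding in $\epsilon$ reproduces the function in section 4.2 of ref. [2], including its constant.

For higher loops, set all $s_{i,i+1}=-\mu^2$, so that $\ell_{ik}=2\ell_J$, and write $\hat a=aN_c$. Then

$$
\ln(j\,\mathbf S^{\rm fin})=-\tfrac12N_c\gamma\,\ell_J^2+B\,\ell_J-7\zeta_2\hat a+\tfrac{85}2\zeta_4\hat a^2+\cdots, \tag{3.12}
$$

where the omitted terms are constants. The anomalous dimensions are the maximal-weight parts of those in ref. [19],

$$
N_c\gamma=4\hat a-8\zeta_2\hat a^2+88\zeta_4\hat a^3,\qquad B=-\gamma^J-N_cf=12\zeta_3\hat a^2-(80\zeta_5+16\zeta_2\zeta_3)\hat a^3.
$$

The Laplace integral of this Gaussian in $\ln\nu$ is of the type proposed in ref. [8]. It gives

$$
\begin{aligned}
\ln\mathcal F^{\rm fin}={}&-\hat a\,(2\Lambda^2+9\zeta_2)+\hat a^2\big(12\zeta_2\Lambda^2-4\zeta_3\Lambda+\tfrac{149}2\zeta_4\big)\\
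&+\hat a^3\big(\tfrac{64}3\zeta_3\Lambda^3-300\zeta_4\Lambda^2+(112\zeta_5+128\zeta_2\zeta_3)\Lambda+\text{const}\big).
\end{aligned} \tag{3.13}
$$

Ref. [6] expresses the limit of the six-point amplitude through $U=\sum_l(2\hat a)^lU^{(l)}$. At our kinematic point its logarithm is $\mathcal L=2\Lambda$, and

$$
\begin{aligned}
U^{(1)}&=-\tfrac14\mathcal L^2-\zeta_2,\qquad U^{(2)}=\tfrac34\zeta_2\mathcal L^2-\tfrac12\zeta_3\mathcal L+\tfrac{71}8\zeta_4,\\
U^{(3)}&=\tfrac13\zeta_3\mathcal L^3-\tfrac{75}8\zeta_4\mathcal L^2+(7\zeta_5+8\zeta_2\zeta_3)\mathcal L+\text{const}.
\end{aligned}
$$

To compare, we must restore the $\Lambda$-independent part of the ansatz of ref. [20] and divide by the two four-point amplitudes. At one loop this adds $2\hat a(\epsilon^{-2}-\frac72\zeta_2)$. Iterating with $f^{(2)}=-\zeta_2-\zeta_3\epsilon-\zeta_4\epsilon^2$ and $C^{(2)}=-\frac12\zeta_2^2$ gives the finite terms $-7\zeta_2\hat a+39\zeta_4\hat a^2$. Adding these to $U$ yields exactly eq. (3.13). In particular, the two-loop constant in eq. (3.5) is confirmed by an independently computed amplitude.

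### 3.4 Forward Example

A check of the tripole comes from degenerate kinematics. Take $L=\{1,2\}$ incoming and $R=\{1',2'\}$ outgoing in the same directions, and contract the colors as in a squared amplitude. The real part of $\mathbf S$ is then the threshold soft function of refs. [11,12].

Let $C_s=\frac12(C_1+C_2-C_K)$ and $\mathbf O=\mathbf T_1\cdot\mathbf T_{2'}+\mathbf T_2\cdot\mathbf T_{1'}$. The color averages are

$$
\langle\mathbf O\rangle=2C_s,\qquad\langle\mathbf O^2\rangle=4C_s^2-2C_AC_s,\qquad\langle\mathbf T_{122'}\rangle=\tfrac12C_AC_s,
$$

and there are four equal tripoles. Appendix III shows that here ${\rm Re}\,\tau=\frac12W_1^2-22\zeta_4$, where $W_1$ is the one-loop coefficient of $W$. Hence

$$
\ln{\rm Re}\langle\mathbf S\rangle=-2C_sW-44\zeta_4C_AC_s\,a^2 .
$$

By eq. (3.8) the two-loop constant is

$$
C_sC_A\big(\tfrac{2428}{81}+\tfrac{335\pi^2}{54}-\tfrac{22}9\zeta_3-\tfrac{14\pi^4}{15}\big)+C_sT_Fn_f\big(-\tfrac{656}{81}-\tfrac{50\pi^2}{27}+\tfrac89\zeta_3\big),
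$$

in agreement with eq. (27) of ref. [11].

## 4. Derivation of Universal Factorization

### 4.1 Sources of the Pole

Singular regions of loop momentum correspond to classical scattering processes [21]. At generic kinematics with $K^2=0$ there are two relevant types.

1. All external jets meet at one hard vertex. This region is present for any $K^2$. Its hard part is regular at $K^2=0$, so it gives no pole.
2. The jets of $L$ meet at one hard vertex and those of $R$ at another. The energetic lines joining the vertices are on shell, have positive energy, and sum to the null vector $K$. They are therefore all parallel to $K$.

Soft lines may attach anywhere. No external jet can end on both vertices, since no $p_b$ is parallel to $K$.

Set $\lambda^2=|K^2|/Q^2$. The connecting jet has virtuality $\lambda^2Q^2$, and soft momenta of order $\lambda^2Q$ change this virtuality by a comparable amount. These are the collinear and ultrasoft modes of SCET. As stated in the introduction, we assume that no further mode contributes at leading power. Each external direction contains a single parton, so there are no spectators of the kind that cause the violations in refs. [5].

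Regions of the second type are represented by a time-ordered product of two hard-scattering operators,

$$
i^2\int d^Dy\;T\,\big[C_R\,O_R\big](y)\,\big[C_L\,O_L\big](0). \tag{4.1}
$$

Each collinear field counts as $\lambda$, and $d^4y\sim\lambda^{-4}$. If the two operators contain $m$ and $m'$ fields collinear to $K$, the product scales as $\lambda^{m+m'-4}$. Only $m=m'=1$ gives $1/K^2$. Additional fields, derivatives and subleading interactions all cost positive powers of $\lambda$. Thus $O_L$ contains one field for each leg in $L$ and one for $K$, and similarly for $O_R$.

To find $C_L$, take the matrix element of $C_LO_L$ with one on-shell parton in each direction. All effective-theory loops are then scaleless. The bare coefficient $C_L$ is therefore the dimensionally regulated amplitude $M_L$, and likewise $C_R=M_R$.

### 4.2 Decoupling of Soft Gluons

Soft gluons are removed from the leading collinear Lagrangians by the field redefinition of Bauer, Pirjol and Stewart [14]. It attaches $Y_b[y;p_b]$ to each external field and $Y_K[y;K]$ to the field along $K$. The matrix element of eq. (4.1) then factorizes into independent sectors.

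Each external sector is scaleless and supplies only a wavefunction. The $K$ sector supplies the propagator (2.3). It is diagonal in color, and it is diagonal in polarization by rotational invariance about the direction of $K$.

Suppose the soft fields carry total momentum $q$ from one vertex to the other. At leading power the jet then has virtuality $K^2-2K\cdot q$, and we write

$$
\frac i{K^2-2K\cdot q-s+i0}=\int_0^\infty d\sigma\;e^{i\sigma K^2}\,e^{-i\sigma s}\,e^{-iq\cdot(2\sigma K)}. \tag{4.2}
$$

The integral over $s$ gives $j_0(i\sigma)$. The last exponential places the Wilson lines of $O_R$ at $x=2\sigma K$. The two lines along $K$ combine into $Y_K[x;K]^\dagger Y_K[0;K]$, which is the segment from $0$ to $x$.

The amplitude $M_L$ is invariant under a common color rotation of all its legs. For every configuration of the soft field we therefore have

$$
Y_K[0;K]\,|M_L\rangle=\prod_{i\in L}Y_i[0;K]^\dagger\,|M_L\rangle,
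$$

and the same holds for $M_R$ at $x$. This turns the soft matrix element into eq. (3.2). Setting $\nu=i\sigma$ and rotating the contour term by term gives eq. (3.1).

The operator $\mathbf S$ is invariant under rescaling any $p_b$, and $x^2=0$. Its only dimensionful arguments are therefore the $\nu^2/X_{bc}$, which gives the scaling used in eq. (3.3).

By non-abelian exponentiation [22], only the color factors $\mathbf T_b\cdot\mathbf T_c$ and $\mathbf T_{bcd}$ connect different lines in $\ln\mathbf S$ through two loops. Terms confined to one side do not depend on the length of the segment and are scaleless. This establishes the form (3.4). Its coefficients are computed in appendices I and II.

### 4.3 Linking the Result to the Infrared Singularities

The integrand for the finite remainders is $\mathbf Z_n^{-1}j_0\mathbf S\,\mathbf Z_L\mathbf Z_R=j\,\mathbf S^{\rm fin}$, where

$$
\mathbf S^{\rm fin}=\mathbf Z_n^{-1}\,\mathbf S\,Z_J\mathbf Z_L\mathbf Z_R. \tag{4.3}
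$$

We now verify that this is finite. Use color conservation to eliminate $\mathbf T_K$ from $\mathbf\Gamma_L$ and $\mathbf\Gamma_R$, which act directly on the subamplitudes. Eqs. (2.1) and (2.4) then give

$$
\begin{aligned}
\mathbf\Gamma_n&=\sum_{b<c}\mathbf T_b\cdot\mathbf T_c\,(\gamma\ell_{bc}+f)+c_0,\\
\mathbf\Gamma_L+\mathbf\Gamma_R+\Gamma_J&=\sum_{b<c,\ \text{same side}}\mathbf T_b\cdot\mathbf T_c\,(\gamma\ell_{bc}+f)+c_0,
\end{aligned} \tag{4.4}
$$

with the same number $c_0=\sum_b\big[\gamma^b+C_b\gamma\ln(-s_{bK}\nu e^{\gamma_E})+\frac12C_bf\big]$ in both lines.

By eq. (2.2), finiteness requires the poles of $W$ to be

$$
-a\Big(\frac2{\epsilon^2}+\frac{2\ell}\epsilon\Big)+a^2\Big(\frac{3\beta_0}{2\epsilon^3}+\frac{8\beta_0\ell-\gamma_2}{8\epsilon^2}-\frac{\gamma_2\ell+f_2}{4\epsilon}\Big).
$$

Expanding eq. (3.5) with

$$
r_1=1+\tfrac32\zeta_2\epsilon^2+\tfrac13\zeta_3\epsilon^3+\cdots,\qquad r_2=1+5\zeta_2\epsilon^2+\tfrac23\zeta_3\epsilon^3+\cdots
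$$

reproduces these poles and leaves eq. (3.8).

The one-loop exponents in eq. (4.3) do not commute, since

$$
[\mathbf T_i\cdot\mathbf T_k,\mathbf T_j\cdot\mathbf T_k]=-[\mathbf T_i\cdot\mathbf T_k,\mathbf T_i\cdot\mathbf T_j]=\mathbf T_{ijk}.
$$

Let $\omega_{bc}=2r_1e^{\epsilon\ell_{bc}}/\epsilon^2$, and let $\pi_{bc}=2/\epsilon^2+2\ell_{bc}/\epsilon$ be its pole part. The Baker-Campbell-Hausdorff formula gives

$$
\tau^{\rm fin}=\tau-(\omega_{ik}-\omega_{jk})\pi_{ij}+\tfrac12(\pi_{ik}-\pi_{jk})\pi_{ij}-\tfrac12(\pi_{ik}\omega_{jk}-\pi_{jk}\omega_{ik}).
$$

On inserting eq. (3.6), all poles cancel and eq. (3.9) remains. The appendices make no use of eq. (2.1), so these cancellations are an independent test of eq. (3.1), with full color and for every $n$.

## 5. Factorization as a Tool for Resummation

Eq. (4.3) implies the evolution equation

$$
\frac{d\,\mathbf S^{\rm fin}}{d\ln\mu}=\mathbf\Gamma_n\,\mathbf S^{\rm fin}-\mathbf S^{\rm fin}\,(\mathbf\Gamma_L+\mathbf\Gamma_R+\Gamma_J). \tag{5.1}
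$$

Let $\mathbf U_n$, $\mathbf U_{LR}$ and $U_J$ be the evolution operators generated by $\mathbf\Gamma_n$, $\mathbf\Gamma_L+\mathbf\Gamma_R$ and $\Gamma_J$. The solution is

$$
[\,j\,\mathbf S^{\rm fin}](\mu)=U_J(\mu_s,\mu_j)\,j(\mu_j)\;\mathbf U_n(\mu,\mu_s)\,\mathbf S^{\rm fin}(\mu_s)\,\mathbf U_{LR}(\mu_s,\mu). \tag{5.2}
$$

The boundary values contain no large logarithms for $\mu_j^2\sim1/\nu$ and $\mu_s\sim1/(\nu Q)$.

The three-loop correction to the dipole form of $\mathbf\Gamma_n$ has no explicit dependence on $\mu$ [16]. Through three loops, $\mathbf S^{\rm fin}$ therefore depends on $\nu$ only through $\mu\nu$. Eq. (5.1), our two-loop result and refs. [16,18] then fix every logarithm of $K^2$ in the three-loop factorization function.

The terms in eq. (5.1) that are proportional to $\ln\mu$ are multiples of the color identity. The leading double logarithms therefore exponentiate. At fixed coupling and $\mu\sim Q$ the jet contributes $2aC_K\Lambda^2$ and the soft operator $-4aC_K\Lambda^2$, so

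$$
\mathcal F^{\rm fin}\simeq\exp\Big[-\frac{\alpha_sC_K}{2\pi}\ln^2\frac{Q^2}{|K^2|}\Big]. \tag{5.3}
$$

## 6. Conclusions

We have shown, within soft-collinear factorization, that a multi-particle pole of a massless gauge theory amplitude is governed at all loop orders by the inclusive jet function and one Wilson-line correlator. We computed the resulting factorization function through two loops, for any number of legs and with full color.

The result reproduces the two-loop infrared singularities, the one-loop $N=4$ function of ref. [2], the two-loop function and three-loop logarithms of ref. [6], and the forward limit of ref. [11]. It predicts the behavior of two-loop six-point amplitudes on their three-particle poles. We have not compared it directly with the amplitudes of refs. [1].

At three loops only the $K^2$-independent part of $\mathbf S^{\rm fin}$ is missing. At leading color this is one constant for each power of $n_f$.

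## Appendix I. The Tripole

### I.1 Fields of the Wilson Lines

We use Feynman gauge in position space, with propagator $-\eta_{\mu\nu}\Delta(y)$ and

$$
\Delta=\mathcal N(-y^2+i0)^{\epsilon-1},\qquad\mathcal N=\frac{\Gamma(1-\epsilon)}{4\pi^{2-\epsilon}},\qquad G=\tfrac12g^2\mathcal N.
$$

Rescale the directions $v_b\propto p_b$ so that $2x\cdot v_i=1$ on $L$ and $2x\cdot v_k=-1$ on $R$. Then $2v_b\cdot v_c=\hat X_{bc}\equiv X_{bc}/4\nu^2$. We take these to be positive and continue afterwards. Note that

$$
G\hat X^{-\epsilon}=2a_0e^{-\epsilon\gamma_E}\Gamma(1-\epsilon)e^{\epsilon\ell}.
$$

Integrating the propagator along a half-line from the origin gives the field

$$
\mathcal A_i=\phi\,df_i,\qquad\phi=\frac{\mathcal N}{2\epsilon}(-y^2)^\epsilon,\qquad f_i=\ln(v_i\cdot y+i0).
$$

For a half-line from $x$ we replace $y$ by $y'=y-x$, and write $\phi'$ and $\Delta'$. The field of $V_i$ is $\phi\,d\ln(v_i\cdot y/x\cdot y)$. On the line $y=x+\lambda v_k$ it equals

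$$
-\frac{\mathcal N}{2\epsilon}\,\frac{\lambda^{\epsilon-1}\,d\lambda}{1+\lambda\hat X_{ik}}. \tag{I.1}
$$

Its integral, multiplied by $g^2$, is the one-loop term of eq. (3.5).

### I.2 Double Exchange

The field of $V_j$ on $V_i$ is a scaleless integral. Hence only the diagram with both gluons attached to line $k$ contributes. Its commutator part gives $G^2E/2\epsilon^2$ as the coefficient of $\mathbf T_{ijk}$, where

$$
\begin{aligned}
E&=\int_0^\infty\frac{d\lambda_1d\lambda_2\;{\rm sgn}(\lambda_1-\lambda_2)\,(\lambda_1\lambda_2)^{\epsilon-1}}{(1+\lambda_1\hat X_{ik})(1+\lambda_2\hat X_{jk})}\\
&=-\frac{2\mathcal G}\epsilon(\hat X_{ik}\hat X_{jk})^{-\epsilon}\int_0^\delta d\theta\,\frac{\sinh(1-2\epsilon)\theta}{\sinh\theta}.
\end{aligned} \tag{I.2}
$$

The second line follows by integrating over the common scale at fixed $e^{2\theta}=\lambda_2\hat X_{jk}/\lambda_1\hat X_{ik}$.

### I.3 The Three-Gluon Vertex

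This diagram contributes $ig^4\int d^Dy\,\mathcal V$, with $\mathcal V=F_{i\,\mu\nu}\mathcal A_j^\mu\mathcal A_k^\nu+\text{cyclic}$ and $F_i=d\phi\wedge df_i$. For three half-lines we have

$$
\partial\phi\cdot\partial f_i=-\Delta,\qquad\partial\phi'\cdot\partial f_i=\Delta'\Big(\frac{x\cdot v_i}{v_i\cdot y}-1\Big),
$$

and so

$$
\mathcal V=\mathcal U(v_i,v_j)+(\phi^2\Delta'-\phi\phi'\Delta)(\partial f_i-\partial f_j)\cdot\partial f_k, \tag{I.3}
$$

$$
\mathcal U(v_i,v_j)=\phi^2\Delta'\,\frac{(x\cdot v_i)(v_j\cdot v_k)-(x\cdot v_j)(v_i\cdot v_k)}{(v_i\cdot y)(v_j\cdot y)(v_k\cdot y')}.
$$

Now include the parts of the $V_b$ along $\kappa x$, where $\kappa=1$. The second term of eq. (I.3) cancels, and $\mathcal U$ vanishes for $v_k\propto x$. What remains is

$$
\mathcal U(v_i,v_j)-\mathcal U(v_i,\kappa x)+\mathcal U(v_j,\kappa x). \tag{I.4}
$$

The separate terms diverge near line $k$, although their sum does not. We regulate them by raising the exponent of $\Delta'$ by $\eta$, and set $e=2\epsilon+\eta$.

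Introduce Feynman parameters $\xi$ and $\bar\xi=1-\xi$ for $-y^2$ and $-y'^2$, and $\alpha_b$ for the linear denominators. The $y$ integral leaves $\xi^{-1-2\epsilon}\bar\xi^{-\epsilon-\eta}\,\Gamma(2-e)\,\mathcal P^{e-2}$. For the first two terms of eq. (I.4), respectively,

$$
\begin{aligned}
\mathcal P&=\alpha_i\alpha_j\hat X_{ij}+\alpha_k(\alpha_i\hat X_{ik}+\alpha_j\hat X_{jk})+\bar\xi(\alpha_i+\alpha_j)+\xi\alpha_k,\\
\mathcal P&=\kappa\alpha_j(\alpha_i-\alpha_k)+\alpha_i\alpha_k\hat X_{ik}+\bar\xi\alpha_i+\xi\alpha_k.
\end{aligned}
$$

In the first case we integrate over $\alpha_k$ and define

$$
u=\frac{\alpha_i}{\alpha_i+\alpha_j},\qquad M=u\hat X_{ik}+\bar u\hat X_{jk},\qquad w=\frac{u\bar u\hat X_{ij}}M .
$$

In the second we integrate over $\alpha_j$, and then over the common scale of $\alpha_i$ and $\alpha_k$. In each case one Mellin-Barnes splitting reduces the remaining parameter integrals, other than the one over $u$, to beta functions. With

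$$
k_\eta(s)=\Gamma(-s)\Gamma(\eta+s)\Gamma(\epsilon-s)\Gamma(-e-s)\Gamma(1-e+s),\qquad
C_\eta=\frac{\Gamma(1-\epsilon)}{\Gamma(-2\epsilon)\Gamma(1-\epsilon-\eta)\Gamma(\epsilon+\eta)},
$$

the results are

$$
ig^4\!\int\mathcal U(v_i,v_j)=-\frac{G^2C_\eta}{2\epsilon^2}\int_{\hat X_{jk}}^{\hat X_{ik}}\frac{dM}{M^{1+e}}\int\frac{ds}{2\pi i}\,k_\eta(s)\,\Gamma(1+e+s)\,w^s, \tag{I.5}
$$

$$
ig^4\!\int\mathcal U(v_i,\kappa x)=\frac{G^2C_\eta}{2\epsilon^2}\,\Gamma(e)\,\hat X_{ik}^{-e}\int\frac{ds}{2\pi i}\,k_\eta(s)\,\Gamma(1+s)\exp(-i\pi\kappa s). \tag{I.6}
$$

Both converge for small $\epsilon<0$ and small $\eta>-2\epsilon$, on a contour with $-\eta<{\rm Re}\,s<\min(\epsilon,-e)$.

The reflection $y\to x-y$ gives the tripoles with $L\leftrightarrow R$, and it reverses $\kappa$. The terms odd in $\kappa$ therefore sum to a multiple of

$$
\sum_{i\in L,\,k\in R}\hat X_{ik}^{-2\epsilon}\sum_{b\ne i,k}\mathbf T_{ibk},
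$$

which vanishes by color conservation. We may thus replace the exponential in eq. (I.6) by $\cos\pi s$.

In the combination (I.4) the pole of $\Gamma(-s)$ at $s=0$ cancels, so we can set $\eta=0$. To all orders in $\epsilon$,

$$
a_0^2\,\tau=\frac{G^2}{2\epsilon^2}\Big[E+\int_{\hat X_{jk}}^{\hat X_{ik}}\frac{dM}{M^{1+2\epsilon}}\,\mathcal B(w)\Big], \tag{I.7}
$$

$$
\mathcal B(w)=\frac{-1}{\Gamma(\epsilon)\Gamma(-2\epsilon)}\int\frac{ds}{2\pi i}\,k_0(s)\big[\Gamma(1+2\epsilon+s)w^s-\Gamma(1+2\epsilon)\Gamma(1+s)\cos\pi s\big].
$$

The contour passes to the right of $s=0$ and to the left of $s=\epsilon$ and $s=-2\epsilon$.

### I.4 Expansion in $\epsilon$

Moving the contour to ${\rm Re}\,s=-\frac12$ crosses only the pole at $s=0$, and gives

$$
\mathcal B=\mathcal G\big[\ln w+\hat\psi(1+2\epsilon)\big]+2\epsilon^2\big[h(w)-\zeta_3\big]+O(\epsilon^3),\qquad
h(w)=-\int\frac{ds}{2\pi i}\frac{\pi^3w^s}{s\sin^3\pi s}. \tag{I.8}
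$$

The identity $2\pi^3/\sin^3\pi s=(\partial_s^2+\pi^2)(\pi/\sin\pi s)$ implies $wh'=(\ln^2w+\pi^2)/2(1+w)$. Together with $h(\infty)=0$, this yields the expression in section 3.2. The constant $\zeta_3$ is the average of $h(e^{\pm i\pi})$.

Integrating by parts gives

$$
\int\frac{dM\,\ln(u\bar u)}{M^{1+2\epsilon}}=\frac{(\hat X_{ik}\hat X_{jk})^{-\epsilon}}\epsilon\int_0^\delta d\theta\,\Big\{\cosh2\epsilon(\delta-2\theta)-\cosh2\epsilon\delta+\coth\theta\,\big[\sinh2\epsilon(\delta-2\theta)-\sinh2\epsilon\delta\big]\Big\}.
$$

Adding the elementary integral of $\ln(\hat X_{ij}/M)$ and eq. (I.2), we obtain

$$
E+\mathcal G\int\frac{dM\,\ln w}{M^{1+2\epsilon}}=\frac{\mathcal G}{\epsilon\,(\hat X_{ik}\hat X_{jk})^\epsilon}\Big[\Big(\rho-\frac1\epsilon\Big)\sinh2\epsilon\delta-4\int_0^\delta d\theta\,\coth\theta\,\sinh2\epsilon\theta\,\sinh^2\epsilon(\delta-\theta)\Big].
$$

Substituting $M=(\hat X_{ik}\hat X_{jk})^{1/2}e^m$ in the remaining terms of eq. (I.8) gives eqs. (3.6) and (3.7).

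## Appendix II. The Two-Loop Dipole

At this order $W$ does not depend on the color representations. We may therefore take one leg on each side. The correlator is then a single Wilson line, running in along $i$, across the segment, and out along $k$. Diagrams which miss $i$ or $k$ are scaleless.

Table 1 lists the contributions. We derive them below with $\hat X=1$.

| Diagram | Contribution |
|---|---|
| (a) Two crossed $ik$ gluons | $\dfrac{\mathcal G}{4\epsilon^4}\big[1+2\epsilon\hat\psi(1-2\epsilon)\big]$ |
| (b) An $ik$ gluon crossed by one ending on the segment | $-\dfrac{\mathcal G}{\epsilon^4}$ |
| (c) Vertex with two legs on $i$ or on $k$ | $\dfrac{\mathcal G}{4\epsilon^4}+\dfrac{\mathcal G}{2\epsilon^3(1-2\epsilon)}$ |
| (d) Vertex joining $i$, $k$ and the segment | $\dfrac{\mathcal G}{2\epsilon^4}\big[1+\epsilon\hat\psi(1+\epsilon)\big]-\dfrac{\zeta_3}\epsilon-\dfrac{\zeta_4}4+O(\epsilon)$ |
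| (e) Self-energy | $\dfrac{\mathcal G}{4\epsilon^3}\Big[\dfrac{b(\epsilon)}{C_A}-\dfrac2{1-2\epsilon}\Big]$ |

**Table 1:** Two-loop contributions to $W$ in units of $-\frac12C_AG^2\hat X^{-2\epsilon}$, with mirror diagrams included. Their sum gives eq. (3.5).

**Crossed diagrams.** A gluon from position $\lambda$ on $i$ to position $\lambda'$ on $k$ gives $-Gq^{\epsilon-1}$, with $q=\lambda+\lambda'+\lambda\lambda'$. A gluon from $i$ to the point $tx$ on the segment gives $-G(\lambda t)^{\epsilon-1}$. Performing the ordered integrals,

$$
\text{(a)}=\frac1{\epsilon^2}\int_0^\infty dq\,\frac{q^{2\epsilon}\ln(1+q)}{1+q},\qquad
\text{(b)}=\frac2{\epsilon^3}\int_0^\infty d\lambda\,\frac{\lambda^{2\epsilon}}{1+\lambda}.
$$

The diagram with both gluons ending on the segment is scaleless.

**Basic integrals.** The remaining diagrams use

$$
i\int d^Dy\;\Delta^2(y)\,\Delta(y-z)=\frac{\mathcal N^2(-z^2)^{2\epsilon-1}}{4\epsilon(1-2\epsilon)}, \tag{II.1}
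$$

$$
i\int\frac{d^Dy\;\partial f_i\cdot\partial f_k}{(-y^2)^{n_1}(-y'^2)^{n_2}}=2\pi^{2-\epsilon}\,\frac{\Gamma^2(1-e)\Gamma(e)}e\,\frac{\Gamma(n_1+e)\Gamma(n_2+e)}{\Gamma(n_1)\Gamma(n_2)\Gamma(1+e-\epsilon)}, \tag{II.2}
$$

where $e=1-\epsilon-n_1-n_2$. Both follow from Feynman parameters.

**Diagram (c).** The ordered integral along $i$ is a total derivative, and leaves

$$
\mathcal V=-\phi\phi'\Delta\,\partial f_i\cdot\partial f_k-2\,v_i\cdot\mathcal A_k\int_0^\infty d\lambda\,\Delta^2(y-\lambda v_i).
$$

Eqs. (II.2) and (II.1) give the two terms in the table.

**Diagram (d).** The segment is the difference of two half-lines along $x$. The diagram is therefore twice the $\kappa$-even part of the integral of eq. (I.3), with $v_j=\kappa x$. The term containing $\partial f_j$ is scaleless. In units of $G^2/2\epsilon^2$ the other terms are as follows.

- The $\phi\phi'\Delta$ term gives $\mathcal G/4\epsilon^2$.
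- The $1/\eta$ pole of the $\phi^2\Delta'$ term cancels against the residue at $s=0$ in eq. (I.6). Together they leave $\mathcal G/2\epsilon^2$.
- Moving the remaining contour to ${\rm Re}\,s=-\frac12$ crosses a double pole, which gives $-\mathcal G/4\epsilon^2+\mathcal G\hat\psi(1+\epsilon)/2\epsilon$.
- The last integral is $-\epsilon\,I\big[1-3\epsilon\hat\psi(-s)+2\epsilon\pi\cot\pi s\big]+O(\epsilon^3)$.

Here

$$
I[F]=-\int_{{\rm Re}\,s=-1/2}\frac{ds}{2\pi i}\,\frac{\pi^3\cos\pi s}{s\sin^3\pi s}\,F(s).
$$

We sum the residues at negative integers, using $\sum_n\hat\psi(n)/n^3=\frac14\zeta_4$, $\sum_n\psi'(n)/n^2=\frac74\zeta_4$ and $\sum_n\psi''(n)/n=-\frac52\zeta_4$. The results are

$$
I[1]=\zeta_3,\qquad I[\hat\psi(-s)]=-\tfrac{11}4\zeta_4,\qquad I[\pi\cot\pi s]=-4\zeta_4, \tag{II.3}
$$

which complete entry (d).

**Diagram (e).** The Feynman-gauge self-energy corrects $\Delta$ by eq. (II.1) multiplied by $g^2[(1-2\epsilon)b(\epsilon)-2C_A]$. Its longitudinal part drops out. The line integrals give $\int d\lambda\,d\lambda'\,q^{2\epsilon-1}=\mathcal G/4\epsilon^2$.

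## Appendix III. Physical and Forward Kinematics

For real momenta, ${\rm Im}\ln X_{ik}=2\pi$ when $i\in L$ is outgoing and $k\in R$ is incoming, and it vanishes otherwise. For $i,j\in L$, ${\rm Im}\ln X_{ij}$ is $-\pi$ if both are incoming and $+\pi$ otherwise. For pairs in $R$, incoming and outgoing are interchanged. It follows that $|{\rm Im}\,\delta|\le\pi$ and $|{\rm Im}\,\rho|\le\pi$.

The integrals in eq. (3.7) are taken along straight lines, with the phase of

$$
w=e^\rho\,\frac{\sinh\frac12(\delta+m)\,\sinh\frac12(\delta-m)}{\sinh^2\delta}
$$

followed continuously. For $|{\rm Im}\,\delta|<\pi$ this keeps $|\arg w|<3\pi$, which is where the integral for $h$ in eq. (I.8) converges. The case $|{\rm Im}\,\delta|=\pi$ is defined as the boundary value. We exclude from generic kinematics the points $\delta=\pm i\pi$, where the two poles in eq. (I.2) coincide.

In the forward configuration of section 3.4, $\hat X_{jk}=0$ and $\hat X_{ij}=e^{-i\pi}\hat X_{ik}$. These values must be inserted in eq. (I.7) before expanding in $\epsilon$. With $\hat X_{ik}=1$ we have $E=\mathcal G/\epsilon^2$, $M=u$ and $w=e^{-i\pi}\bar u$, so the $M$ integral is a beta function. Shifting the contour as before, the real part of the bracket in eq. (I.7) becomes

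$$
\mathcal G\Big[\frac1{\epsilon^2}-\frac{\hat\psi(1+2\epsilon)-\hat\psi(1-2\epsilon)}{2\epsilon}\Big]-4\epsilon^2I[\hat\psi(1+s)]+O(\epsilon^3).
$$

Since $\psi(1+s)=\psi(-s)-\pi\cot\pi s$, eq. (II.3) gives $I[\hat\psi(1+s)]=\frac54\zeta_4$. Therefore

$$
{\rm Re}\,\tau=\frac{2e^{2\epsilon\ell}}{\epsilon^4}\Big(1+3\zeta_2\epsilon^2+\tfrac23\zeta_3\epsilon^3+\tfrac74\zeta_4\epsilon^4\Big)+O(\epsilon)=\tfrac12W_1^2-22\zeta_4+O(\epsilon).
$$

## References

[1] S. Carrôlo, D. Chicherin, J.M. Henn, Q. Yang and Y. Zhang, arXiv:2606.27801; *Numerical two-loop six-gluon QCD amplitudes*, arXiv:2612.28225; Q. Cao, Q. Yang and L. Zhang, arXiv:2612.28027.

[2] Z. Bern and G. Chalmers, Nucl. Phys. B447:465 (1995), hep-ph/9503236.

[3] D.A. Kosower, hep-ph/9901201; I. Feige and M.D. Schwartz, arXiv:1403.6472.

[4] Z. Bern, L.J. Dixon and D.A. Kosower, hep-ph/0404293; S.D. Badger and E.W.N. Glover, hep-ph/0405236; X. Guan, F. Herzog, Y. Ma, B. Mistlberger and A. Suresh, arXiv:2408.03019.

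[5] S. Catani, D. de Florian and G. Rodrigo, arXiv:1112.4405; F. Buccioni, H. Fang and K. Yan, arXiv:2603.27123.

[6] L.J. Dixon and M. von Hippel, arXiv:1408.1505.

[7] L.J. Dixon, M. von Hippel and A.J. McLeod, arXiv:1509.08127; L.J. Dixon and F. Dulat, arXiv:2612.16365.

[8] B. Basso, A. Sever and P. Vieira, as presented by B. Basso at Amplitudes 2015.

[9] G. Sterman, Nucl. Phys. B281:310 (1987); T. Becher and M.D. Schwartz, arXiv:0911.0681.

[10] G.P. Korchemsky and G. Marchesini, hep-ph/9210281; G. Falcioni, E. Gardi and C. Milloy, arXiv:1909.00697.

[11] T. Becher, G. Bell and S. Marti, arXiv:1201.5572.

[12] Z.L. Liu and M. Stahlhofen, arXiv:2010.05861.

[13] M. Beneke, A.P. Chapovsky, A. Signer and G. Zanderighi, hep-ph/0312331; J. Schoenleber, arXiv:2209.09015.

[14] C.W. Bauer, S. Fleming, D. Pirjol and I.W. Stewart, hep-ph/0011336; C.W. Bauer, D. Pirjol and I.W. Stewart, hep-ph/0109045; M. Beneke, A.P. Chapovsky, M. Diehl and T. Feldmann, hep-ph/0206152.

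[15] S. Catani, hep-ph/9802439; S.M. Aybat, L.J. Dixon and G. Sterman, hep-ph/0606254; E. Gardi and L. Magnea, arXiv:0901.1091; T. Becher and M. Neubert, arXiv:0903.1126.

[16] Ø. Almelid, C. Duhr and E. Gardi, arXiv:1507.00047.

[17] T. Becher and M. Neubert, hep-ph/0603140; T. Becher and G. Bell, arXiv:1008.1936.

[18] R. Brüser, Z.L. Liu and M. Stahlhofen, arXiv:1804.09722; P. Banerjee, P.K. Dhani and V. Ravindran, arXiv:1805.02637.

[19] A. Vogt, S. Moch and J.A.M. Vermaseren, hep-ph/0404111.

[20] Z. Bern, L.J. Dixon and V.A. Smirnov, hep-th/0505205.

[21] S. Coleman and R.E. Norton, Nuovo Cim. 38:438 (1965); G. Sterman, Phys. Rev. D17:2773 (1978).

[22] J.G.M. Gatheral, Phys. Lett. 133B:90 (1983); J. Frenkel and J.C. Taylor, Nucl. Phys. B246:231 (1984); E. Gardi, J.M. Smillie and C.D. White, arXiv:1304.7040.
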